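\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\gs}{\operatorname{guess}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\Merge}{\mathsf{Merge}}
\newcommand{\Core}{\mathsf{Core}}
\newcommand{\Table}{\mathsf{Table}}
\newcommand{\sCond}{\mathsf{sCond}}

\title{Three Blocks Suffice:\\ Condensers with Optimal Seed Length and Optimal Gap}
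\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seeded condenser whose seed length depends on the error $\eps$ as $1\cdot\log(1/\eps)$ keeps working when its seed has tiny entropy rate and is correlated with the source. Goodman, Li, and Zuckerman (FOCS 2024) asked for an explicit condenser of this kind with small output gap.

We construct one for sources of any constant entropy rate above $1/2$. It outputs $\Omega(n)$ bits with any prescribed entropy gap $g\geq C\log(n/\eps)$, and its seed length $\log(n/(g\eps))+O(1)$ is optimal up to the additive constant. For lower entropies, we get coefficient $1$ for sources with two blocks and coefficient $2$ for arbitrary sources. Coefficient $1$ for arbitrary sources of rate at most $1/2$ remains open. Behind these results is a deterministic condenser that needs only three blocks, however small their entropy rates are, as long as the first block has enough entropy.

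We also settle the output gap for Chor-Goldreich sources with at least logarithmic entropy per block. If each block has gap $g$, our explicit condenser has output gap exactly $g$, and it keeps nearly all of the entropy of a long source. This matches the known lower bound.
\end{abstract}

\section{Introduction}

Physical randomness is rarely uniform, and a basic task in pseudorandomness is to find out how much structure a defective source needs before it can be repaired. We study this question for block sources, which go back to Santha and Vazirani \cite{SV86} and Chor and Goldreich \cite{CG88}.

\begin{definition}
The \emph{min-entropy} of $\X\sim\zo^n$ is $H_\infty(\X)=-\log\max_x\Pr[\X=x]$, and its \emph{gap} is $n-H_\infty(\X)$. If $H_\infty(\X)\geq k$, then $\X$ is an \emph{$(n,k)$-source}, of \emph{rate} $k/n$.
\end{definition}

\begin{definition}
An \emph{$((n_1,k_1),\dots,(n_t,k_t))$-block source} is a sequence $(\X_1,\dots,\X_t)$ in which each $\X_i$ is an $(n_i,k_i)$-source under every fixing of the earlier blocks. It is a \emph{$(t,n,k)$-CG source} if all the pairs equal $(n,k)$.
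\end{definition}

No deterministic function extracts a nearly uniform bit from such sources \cite{CG88}. Doron, Moshkovitz, Oh, and Zuckerman \cite{DMOZ23} discovered that CG sources with short blocks can still be \emph{condensed}, that is, mapped to a string that is close to having small gap. A string with gap $g$ can stand in for uniform bits, at the price of a factor $2^g$ in the probability of any bad event.

Goodman, Li, and Zuckerman \cite{GLZ24} handled blocks of any length and any rate $\delta$. If each block has gap $g$, their explicit condenser has output gap $\poly(1/\delta)\cdot(g+\log(1/\eps))$. The number of blocks it needs grows as $\delta$ shrinks. In contrast, they showed non-explicitly that two blocks and gap $g+O(1)$ are enough. They also proved that the gap cannot go below $g$, as did Chattopadhyay, Gurumukhani, and Ringach \cite{CGR24}.

The main open problem of \cite{GLZ24} is about \emph{seeded} condensers. A seeded condenser with error $\eps$ tolerates a seed that has gap almost $\log(1/\eps)$ given the source. So seed length $c\log(1/\eps)$ allows a correlated seed of any rate above $1-1/c$, and it takes $c=1$ to allow seeds of every rate. The problem is to reach $c=1$ explicitly, with an output that has high rate and is much longer than the seed.

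Known constructions trade the coefficient $c$ against the output rate. The condenser of Guruswami, Umans, and Vadhan \cite{GUV09} reaches output rate $\rho$ with $c=1/(1-\rho)$. Thus rate $0.99$ costs $c=100$, while $c\to1$ sends the rate to $0$. In this paper, we remove this tradeoff.

\subsection{Our results}

Throughout, $n\geq2$ and $0<\eps\leq1/2$. Formal definitions of condensers are in Section~\ref{sec:prelims}.

\subsubsection*{Seeded condensers}

Our main theorem solves the problem above for all sources of rate greater than $1/2$.

\begin{theorem}[Optimal seed length above rate $1/2$]\label{thm:optimal}
For every constant $\alpha\in(0,1/2]$ there is a constant $C$ such that the following holds. Let $(1/2+\alpha)n\leq k\leq n$ and $C\log(n/\eps)\leq g\leq n$. There is an explicit strong seeded condenser for $(n,k)$-sources with output length $m\geq2k-n-\alpha n$, gap $g$, error $\eps$, and seed length
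\[
d\leq\log\Big(\frac{n}{g\eps}\Big)+C.
\]
\end{theorem}

When $k\leq(1-\alpha)n$ and $g\leq\alpha n-2$, this seed length is optimal up to the additive constant (Proposition~\ref{prop:lower}). For example, $\log(1/\eps)+O(1)$ seed bits turn a source of rate $0.51$ into $\Omega(n)$ bits of rate $0.99$, for all errors down to $2^{-\Omega(n)}$.

Below rate $1/2$, we still get coefficient $1$ if the source comes in two blocks, even when the second block has very little entropy. With no assumption on the source, we get coefficient $2$.

\begin{theorem}[Seeded condensers for any entropy]\label{thm:any}
Let $L=\log(n/\eps)$. For every constant $\alpha\in(0,1)$ there is a constant $C$ such that, whenever $CL\leq k\leq n$, there are explicit strong seeded condensers with gap $CL$ and error $\eps$ for the following families.
\begin{itemize}
\item \textbf{Two blocks:} $((n,k),(n,CL))$-block sources, with output length at least $(1-\alpha)k$ and seed length $(1+\alpha)\log(1/\eps)+O(\log n)$.
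\item \textbf{One block:} all $(n,k)$-sources, with output length at least $k/C$ and seed length $(2+\alpha)\log(1/\eps)+O(\log n)$.
\end{itemize}
Both seed lengths can also be achieved with $\alpha=0$. In that case, for a universal constant $C$, we require $k\geq L^{C\log L}$ and entropy $L^C$ in the second block (if there is one). The output length is then at least $k/L^{C\log L}$, and the gap is $L^C$.
\end{theorem}

\subsubsection*{Condensers for three blocks}

Both theorems come from a deterministic condenser whose number of blocks does not depend on the rate.

\begin{theorem}[Three blocks suffice]\label{thm:three}
There is a universal constant $C$ such that the following holds. Let $\delta\in(0,1/2]$, and suppose that
\[
\delta d\geq C\log(n/\eps),\qquad m\geq(1/\delta)^Cd,\qquad n\geq k\geq(1/\delta)^{C\log(1/\delta)}m.
\]
There is an explicit condenser for $((n,k),(d,\delta d),(d,\delta d))$-block sources with output length $m$, gap $(1/\delta)^Cd$, and error $\eps$.
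\end{theorem}

The rate $k/n$ of the first block is unrestricted. Some imbalance between the blocks is needed for a high output rate, since the output inherits the gap of the last block.

\subsubsection*{Condensers for CG sources}

Finally, we remove all overhead from the gap of CG condensers.

\begin{theorem}[Optimal gap for CG sources]\label{thm:cg}
There is a universal constant $C$ such that the following holds. Let $k=n-g\geq C\log(n/\eps)$ and $\lambda=(2n/k)^C(n+\log t)$. There is an explicit condenser for $(t,n,k)$-CG sources with error $\eps$, gap exactly $g$, and output entropy at least
\[
kt-\lambda\log(nt),
\]
provided this quantity is positive. For every constant $\alpha>0$, the same holds with output entropy $(1-\alpha)kt-O_\alpha(\lambda)$.
\end{theorem}

The lower bound in \cite{GLZ24,CGR24} is $g-\log\frac1{1-\eps}$, so our gap is optimal up to $O(\eps)$. At constant rate, a constant number of blocks already lets us keep $99\%$ of the entropy. In applications, the factor $2^{\poly(1/\delta)(g+\log(1/\eps))}$ becomes $2^g$.

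\subsubsection*{Related work}

Xun and Zuckerman \cite{XZ25} built seeded \emph{extractors} with the nearly optimal coefficient $2+\alpha$, for sources of rate close enough to $1$. Extractors cannot have coefficient $1$.

Our seeded condensers say that two correlated blocks, the first much richer in entropy than the second is long, can be condensed if \emph{either} one has rate above $1/2$. This parallels Raz's extractor for two independent sources \cite{Raz05}. For independent sources, low error is now known at every constant rate \cite{DG26,Lew26,Li26}. Passing from independent sources to correlated blocks multiplies the error by $2^g$, and we do not know how to use those constructions to go below rate $1/2$ in Theorem~\ref{thm:optimal}.

\paragraph{Organization}
Section~\ref{sec:overview} sketches the ideas, and Section~\ref{sec:prelims} lists the results we cite. Section~\ref{sec:lists} develops our basic tools. Sections~\ref{sec:three}, \ref{sec:seeded}, and~\ref{sec:cg} contain the three-block, seeded, and CG constructions. Section~\ref{sec:lower} has the lower bound on seed length, and Section~\ref{sec:open} has open problems.

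\section{Overview of our techniques}\label{sec:overview}

\subsection{Condensing three blocks}

Reed-Solomon and Parvaresh-Vardy codes give condensers with very few bad seeds, but with output of low rate. On the other side, the merging procedure of \cite{GLZ24} reaches high rate with no seed, but needs many blocks. We use the first to manufacture the blocks for the second. The classical way to create blocks \cite{NZ96} spends a fresh seed on each, and every fresh seed adds $1$ to the coefficient of $\log(1/\eps)$. So we have to reuse seeds.

\paragraph{Many blocks from one seed}
Apply a low-rate condenser to the \emph{same} source and the \emph{same} seed several times, with geometrically growing output lengths. Call the results $\V_1,\dots,\V_r$. The entropy of $\V_i$ is at least twice the total length of its predecessors. So $\V_i$ stays unpredictable given them, however they are correlated.

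\paragraph{One short block at the end}
These blocks cannot be condensed by themselves. The last one is the longest, and its gap, which passes to the output, exceeds the entropy that we can guarantee. However, merging is insensitive to the lengths of all blocks but the last. So it is enough to append a single \emph{short} block $\Z$ that is unpredictable given $\V_1,\dots,\V_r$. We can get one in two ways:
\begin{itemize}
\item from the same source, using a second seed; or
\item from a second block of the source, using the same seed.
\end{itemize}
The first way gives coefficient $2$. The second gives coefficient $1$, and it works because we can condition on the entire first block, which does not depend on the seed. A source of rate above $1/2$ splits into two blocks for free.

\paragraph{Merging}
We follow the plan of \cite{GLZ24}. A somewhere-condenser turns $\Z$ into a table with one high-rate row, and the rows are merged in pairs along a binary tree. Each level of the tree uses two of the $\V_i$. Our merger for two rows is a simplified form of their non-malleable condenser. It XORs two extractors whose seeds have different lengths, an idea also used against online adversaries \cite{CGRS24}.

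\subsection{Removing the excess gap}

Given a CG source, we first condense some of its blocks to a long string $\W$ whose gap $\Delta$ may be far larger than $g$. We read $\W$ as a polynomial, and evaluate it at the last block. This is the sampler of Bellare and Rompel \cite{BR94}, with the last block choosing the sample. The gap of $\W$ only multiplies the failure probability of the sampler by $2^\Delta$, and a higher degree compensates for that. What remains is the gap of the last block alone. The resulting string then seeds an extractor for all the earlier blocks.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation}
Logarithms are base $2$, and closeness refers to statistical distance. For $T\subseteq\zo^m$, we write $\mu(T)=|T|/2^m$. The first $p$ bits of $u$ are denoted $u_{[p]}$. Strings are padded with zeros when needed. \emph{Explicit} means computable in time polynomial in the input length. All our fields have characteristic $2$, so the irreducible polynomials we need can be found deterministically \cite{Sho90}.

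\begin{definition}[Condensers]
A function $f$ with $m$ output bits is a \emph{condenser} for a family $\mathcal X$, with gap $g$ and error $\eps$, if $f(\X)$ is $\eps$-close to min-entropy $m-g$ for every $\X\in\mathcal X$. Its \emph{output entropy} is $m-g$.

A function $\sCond$ with $m$ output bits is a \emph{strong seeded condenser} for $\mathcal X$, with gap $g$ and error $\eps$, if the following holds for every $\X\in\mathcal X$ and an independent uniform seed $\Y$. The pair $(\sCond(\X,\Y),\Y)$ is $\eps$-close to some $(\W,\Y)$ with $H_\infty(\W\mid\Y=y)\geq m-g$ for all $y$.
\end{definition}

\begin{fact}[see \cite{GLZ24}]\label{fact:tests}
Let $0\leq g\leq m$. A random variable $\A\sim\zo^m$ is $\eps$-close to min-entropy $m-g$ if and only if $\Pr[\A\in T]\leq2^g\mu(T)+\eps$ for every $T$.
\end{fact}

Recall that a \emph{$(k,\eps)$-extractor} maps any $(n,k)$-source and an independent uniform seed to a string that is $\eps$-close to uniform. We use the following known results.

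\begin{theorem}[Extractors \cite{GUV09}]\label{thm:ext}
For all $k\leq n$ and $\eps>0$, there are explicit $(k,\eps)$-extractors with
\begin{enumerate}
\item[(a)] output length at least $(1-\alpha)k$ and seed length $O_\alpha(\log(n/\eps))$, for any constant $\alpha>0$; and
\item[(b)] output length at least $k-2\log(1/\eps)-O(1)$ and seed length $O(\log n\cdot\log(n/\eps))$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Parvaresh-Vardy expanders \cite{GUV09}]\label{thm:pv}
Let $P\in\F_q[Y]$ be irreducible of degree $n$, and let $h,j\geq1$ be integers. For $f\in\F_q[Y]$ of degree less than $n$ and $y\in\F_q$, let
\[
N(f,y)=\big(y,\ f(y),\ (f^h\bmod P)(y),\ \dots,\ (f^{h^{j-1}}\bmod P)(y)\big).
\]
Every set $S$ of at most $h^j$ such polynomials satisfies $|N(S\times\F_q)|\geq(q-nhj)|S|$.
\end{theorem}

\begin{theorem}[Somewhere-condensers \cite{BKSSW10,Raz05}, as stated in \cite{GLZ24}]\label{thm:sw}
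For every constant $\beta>0$ there are constants $C_1,C_2,C_3\geq1$ such that the following holds for all $N$ and $\delta\in(0,1/2]$. There is an explicit map from $\zo^N$ to tables with $\lceil\delta^{-C_3}\rceil$ rows of length $M=\lfloor\delta^{C_1}N\rfloor$. On any $(N,\delta N)$-source, its output is $2^{-\delta^{C_2}N}$-close to a convex combination of tables that each have a row of min-entropy at least $(1-\beta)M$.
\end{theorem}

The last two results are needed only in Section~\ref{sec:cg}.

\begin{theorem}[CG condensers \cite{GLZ24}]\label{thm:glz}
There is a constant $C'\geq1$ such that for all $t,n,k,\eps$, there is an explicit condenser for $(t,n,k)$-CG sources with output entropy at least $kt/2$, error $\eps$, and gap at most $C'(n/k)^{C'}(n-k+\log(1/\eps))$.
\end{theorem}

\begin{theorem}[Tail bound \cite{BR94}]\label{thm:br}
Let $\ell\geq4$ be even, and let $\mathbf N$ be a sum of $\ell$-wise independent $[0,1]$-valued random variables, with mean $\nu$. For every $A>0$,
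\[
\Pr[|\mathbf N-\nu|\geq A]\leq8\Big(\frac{\ell\nu+\ell^2}{A^2}\Big)^{\ell/2}.
\]
\end{theorem}

\section{Basics of guessing with lists}\label{sec:lists}

We analyze our constructions from the list-decoding viewpoint \cite{TZ04,GUV09}. It suits correlated blocks well, because conditioning on a short string costs no error at all.

\subsection{Definitions}

\begin{definition}[Guessing probability]
For jointly distributed $\A,\E$ and a real number $\kappa$, let
\[
\gs_\kappa(\A\mid\E)=\max_L\Pr[\A\in L(\E)],
\]
where $L$ ranges over all maps that assign to each value $e$ a set $L(e)$ of size at most $2^\kappa$. We omit $\E$ when it is constant.
\end{definition}

This quantity is nondecreasing in $\kappa$. We will use the following rules.

\begin{lemma}\label{lem:rules}
For jointly distributed random variables, the following hold.
\begin{enumerate}
\item[(1)] If $H_\infty(\A\mid\E=e)\geq k$ for all $e$, then $\gs_\kappa(\A\mid\E)\leq2^{\kappa-k}$.
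\item[(2)] If $\E'$ is a function of $\E$, then $\gs_\kappa(\A\mid\E')\leq\gs_\kappa(\A\mid\E)$. If $\U$ is independent of $(\A,\E)$, then $\gs_\kappa(\A\mid\E,\U)=\gs_\kappa(\A\mid\E)$.
\item[(3)] If $\W$ takes at most $2^w$ values, then $\gs_\kappa(\A\mid\E,\W)\leq\gs_{\kappa+w}(\A\mid\E)$.
\item[(4)] $\gs_{\kappa_1+\kappa_2}(\A_1,\A_2\mid\E)\leq\gs_{\kappa_1}(\A_1\mid\E)+\gs_{\kappa_2}(\A_2\mid\E,\A_1)$.
\item[(5)] If $\A\sim\zo^m$, $\kappa\leq m$, and $\gs_\kappa(\A\mid\E)\leq\eps$, then $(\A,\E)$ is $\eps$-close to some $(\A',\E)$ with $H_\infty(\A'\mid\E=e)\geq\kappa$ for all $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rule (1) is a union bound. The first part of (2) is immediate, and the second follows by averaging over $\U$. For (3), take the union of the lists over all values of $\W$.

For (4), fix lists $L(e)$ of size at most $2^{\kappa_1+\kappa_2}$. At most $2^{\kappa_1}$ values $a_1$ have more than $2^{\kappa_2}$ extensions $(a_1,a_2)\in L(e)$. Use these values as the list for $\A_1$. For every other $a_1$, use its extensions as the list for $\A_2$.

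For (5), call a value heavy for $e$ if its probability given $\E=e$ exceeds $2^{-\kappa}$. There are at most $2^\kappa$ heavy values, so $\A$ is heavy with probability at most $\eps$. Since $\kappa\leq m$, we can move the excess mass to the other values without making any of them heavy.
\end{proof}

\subsection{Recoverable maps}

\begin{definition}[Recoverable maps]
A map $\Gamma:\zo^n\times\zo^d\to\zo^\ell$ is \emph{$(\kappa,a,k)$-recoverable} if, for every family of lists $(L_y)_{y\in\zo^d}$ of size at most $2^\kappa$ each, at most $2^k$ strings $x$ satisfy
\[
|\{y:\Gamma(x,y)\in L_y\}|>2^a.
\]
\end{definition}

We call a seed $y$ with $\Gamma(x,y)\in L_y$ a \emph{hit} for $x$. Recoverability is preserved when $a$ or $k$ increases. The next lemma shows that such a map only needs its seed to have a little more than $a$ bits of entropy, regardless of the seed's length.

\begin{lemma}\label{lem:step}
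If $\Gamma$ is $(\kappa,a,k)$-recoverable, then for all jointly distributed $\E,\X,\Y$,
\[
\gs_\kappa(\Gamma(\X,\Y)\mid\E,\Y)\leq\gs_k(\X\mid\E)+\gs_a(\Y\mid\E,\X).
\]
\end{lemma}

\begin{proof}
Fix lists $L(e,y)$. For each $e$, the family $(L(e,y))_y$ defines a set $B(e)$ of at most $2^k$ strings with more than $2^a$ hits. Suppose $\Gamma(x,y)\in L(e,y)$. Then either $x\in B(e)$, or $y$ is among at most $2^a$ hits, which are determined by $(e,x)$.
\end{proof}

We use two families of recoverable maps. The first works for all entropies, and the second has fewer hits.

\begin{lemma}[Parvaresh-Vardy maps]\label{lem:pv}
For all integers $1\leq b\leq d\leq\kappa\leq n$ and $R\geq3d/b$, there is an explicit map $\zo^n\times\zo^d\to\zo^{R\kappa}$ that is $(\kappa,\ b+2\log n+2,\ \kappa+d)$-recoverable.
\end{lemma}

\begin{proof}
Use Theorem~\ref{thm:pv} with $q=2^d$, $h=2^b$, and $j=\lfloor(\kappa+d)/b\rfloor+1\leq3\kappa/b$. View $x$ as a polynomial with coefficients in $\zo$, and output $N(x,y)$ without its first coordinate. This takes $jd\leq R\kappa$ bits.

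Let $a=b+2\log n+2$, so that $2^a=4n^2h\geq nhj+1$. Given the lists, let $T=\{(y,z):z\in L_y\}$. Then $|T|\leq2^{\kappa+d}<h^j$. Suppose there were a set $S$ of $|T|+1$ strings, each with more than $2^a$ hits. We would have
\[
|N(S\times\F_q)|\leq|T|+|S|(q-2^a)<|S|(q-2^a+1)\leq|S|(q-nhj),
\]
contradicting Theorem~\ref{thm:pv}.
\end{proof}

\begin{lemma}[Reed-Solomon maps]\label{lem:rs}
For all integers $R\geq2$ and $1\leq d\leq\kappa\leq n/R$, there is an explicit map $\zo^n\times\zo^d\to\zo^{R\kappa}$ that is $(\kappa,\ \log(n/\kappa),\ 4n/R)$-recoverable.
\end{lemma}

\begin{proof}
Let $j=\lceil n/(R\kappa)\rceil$, so that $j\leq2n/(R\kappa)\leq n/\kappa$. View $x$ as a polynomial of degree less than $j$ over $\F_{2^{R\kappa}}$, and evaluate it at $y$. A string with at least $j$ hits is determined by $j$ pairs $(y,z)$ with $z\in L_y$. There are at most $2^{2\kappa}$ such pairs, and hence at most $2^{2\kappa j}\leq2^{4n/R}$ such strings.
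\end{proof}

\subsection{Many blocks from one seed}

\begin{lemma}[Splitting]\label{lem:split}
Let $R\geq1$ and $\kappa_i=(3R)^{i-1}\kappa_1$. Let $\Gamma_1,\Gamma_2,\dots$ be maps such that $\Gamma_i$ is $(\kappa_i,a,k)$-recoverable and has output length $R\kappa_i$. For any jointly distributed $\E,\X,\Y$, the variables $\V_i=\Gamma_i(\X,\Y)$ satisfy
\[
\gs_{\kappa_i/2}(\V_i\mid\E,\Y,\V_{<i})\leq\gs_k(\X\mid\E)+\gs_a(\Y\mid\E,\X).
\]
Moreover, $\V_{<i}$ has total length at most $\kappa_i/2$.
\end{lemma}

\begin{proof}
The length of $\V_{<i}$ is at most $R\kappa_i/(3R-1)\leq\kappa_i/2$. By rule (3), the left side is at most $\gs_{\kappa_i}(\V_i\mid\E,\Y)$. Now apply Lemma~\ref{lem:step}.
\end{proof}

\section{Explicit condensers for three blocks}\label{sec:three}

\subsection{Merging two rows}

We first restate Theorem~\ref{thm:ext}(a) in terms of lists.

\begin{lemma}\label{lem:ext}
There is a universal integer $c_0\geq2$ such that for all integers $m\leq n/2$ and $s\geq\log n$, there is an explicit $\Ext_s:\zo^n\times\zo^{c_0s}\to\zo^m$ with the following property. For every $T\subseteq\zo^m$ with $\mu(T)\leq2^{-s-1}$, at most $2^{2m}$ strings $v$ satisfy $\Pr_u[\Ext_s(v,u)\in T]>2^{-s}$.
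\end{lemma}

\begin{proof}
Take a $(2m,2^{-s-1})$-extractor with $m$ output bits, and pad its seed. If there were more than $2^{2m}$ such strings, then $T$ would show that the extractor fails on the uniform distribution over them.
\end{proof}

We call these strings $v$ \emph{bad for $T$}. Fix $K=c_0(c_0+1)$, and let $w=Ks$. For $v,v'\in\zo^n$ and two rows $u,u'\in\zo^w$, define
\[
\Pair_{s,m}(v,v',u,u')=\Ext_{(c_0+1)s}(v,u)\ \oplus\ \Ext_s\big(v',u'_{[c_0s]}\big)\ \in\zo^m.
\]
The next lemma says that the output can land in a short list only if \emph{both} rows do.

\begin{lemma}\label{lem:pair}
Let $m\leq n/2$, $s\geq\log n$, and $L\subseteq\zo^m$ with $\mu(L)\leq2^{-2w}$. There is a set $B\subseteq\zo^n$, and for each $v$ a set $B'(v)\subseteq\zo^n$, all of size at most $2^{3m}$, with the following property. If $v\notin B$ and $v'\notin B'(v)$, then there are $L_1,L_2\subseteq\zo^w$ of density at most $2^{-s}$ such that for all $u,u'$,
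\[
\Pair_{s,m}(v,v',u,u')\in L\quad\Longrightarrow\quad u\in L_1\text{ and }u'\in L_2.
\]
\end{lemma}

\begin{proof}
Write $F=\Ext_{(c_0+1)s}$ and $F'=\Ext_s$. Let $B$ consist of the strings that are bad, with respect to $F$, for at least one of the $2^m$ shifts $L\oplus z$. Since $2w\geq(c_0+1)s+1$, Lemma~\ref{lem:ext} gives $|B|\leq2^{3m}$. For $v\notin B$ and any $v'$, the set
\[
L_1=\bigcup_{\sigma\in\zo^{c_0s}}\{u:F(v,u)\in L\oplus F'(v',\sigma)\}
\]
has density at most $2^{c_0s}\cdot2^{-(c_0+1)s}=2^{-s}$.

Next, let $T_v=\bigcup_u(L\oplus F(v,u))$, which has density at most $2^{-w}\leq2^{-s-1}$. Let $B'(v)$ consist of the at most $2^{2m}$ strings that are bad for $T_v$ with respect to $F'$. For $v'\notin B'(v)$, the set
\[
L_2=\{u':F'(v',u'_{[c_0s]})\in T_v\}
\]
has density at most $2^{-s}$. The implication holds by the definitions of $L_1$ and $L_2$.
\end{proof}

\subsection{Merging a table}

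We also need a list version of Theorem~\ref{thm:sw}.

\begin{lemma}\label{lem:table}
There is a universal integer $c_1\geq1$ such that the following holds for all integers $R\geq2$ and $\kappa\geq R^{c_1}$. There are integers $s\in[\kappa/R^{c_1},R\kappa]$ and $h\in[1,c_1\log R]$, and an explicit map $\Table:\zo^{R\kappa}\to(\zo^{Ks})^{2^h}$, with the following property. For any lists $L_1,\dots,L_{2^h}$ of density at most $2^{-s}$, fewer than $2^\kappa$ strings $z$ have $\Table(z)_i\in L_i$ for all $i$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:sw} with $\beta=1/(2K)$, $\delta=1/R$, and $N=R\kappa$. If $c_1$ is large enough, then $M\geq6K$ and the error is at most $1/2$. Let $s=\lfloor M/K\rfloor$, so that $s\geq\beta M+2$. Truncate the rows to $Ks$ bits, and repeat rows until their number is a power of two. The bounds on $s$ and $h$ hold for large $c_1$.

A row of min-entropy $(1-\beta)M$ lands in its list, after truncation, with probability at most $2^{\beta M-s}\leq1/4$. So on any source of min-entropy $\kappa$, all rows land in their lists with probability at most $3/4$. If the lemma failed, the uniform distribution on the strings in question would contradict this.
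\end{proof}

We now condense a sequence of blocks whose last block $\Z$ is short. The lengths of the other blocks enter only through $\log n$.

\begin{proposition}\label{prop:merge}
There is a universal integer $c_2\geq1$ such that the following holds for all integers $R\geq2$, $\kappa\geq R^{c_1}\log n$, and $m\in[R^{c_2}\kappa,n/2]$. There is an integer $r\leq2c_1\log R$ and an explicit function $\Merge:(\zo^n)^r\times\zo^{R\kappa}\to\zo^m$ such that, for all jointly distributed $\E$, $\V=(\V_1,\dots,\V_r)$, and $\Z$,
\[
\gs_{m-R^{c_2}\kappa}(\Merge(\V,\Z)\mid\E)\leq\sum_{i=1}^r\gs_{4m}(\V_i\mid\E,\V_{<i})+\gs_\kappa(\Z\mid\E,\V).
\]
\end{proposition}

\begin{proof}
Take $s,h,\Table$ from Lemma~\ref{lem:table}, and set $r=2h$ and $s_j=(2K)^js$. Note that $s_j\geq\log n$. With $c_2=\lceil c_1\log(2K)\rceil+1$, we have $s_h\leq R^{c_2}\kappa\leq m$. Let $m_j=Ks_j$ for $j<h$, and $m_h=m$. Then $m_j\leq m$ for all $j$, and also $h\leq m$.

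\paragraph{The construction.}
Put the rows of $\Table(z)$ at the leaves of a complete binary tree of height $h$. The leaves are at level $0$. A node at level $j\geq1$ whose children hold $u,u'$ gets the value
\[
\Pair_{s_{j-1},m_j}\big(v_{2(h-j)+1},\ v_{2(h-j)+2},\ u,\ u'\big).
\]
Thus the root uses the first two blocks, the next level uses the next two, and so on. The output is the value at the root.

\paragraph{The analysis.}
Fix lists $L(e)$ of size at most $2^{m-R^{c_2}\kappa}$. Going from the root down, we give each node at level $j$ a list of density at most $2^{-s_j}$ that depends only on $e$ and $v_1,\dots,v_{2(h-j)}$. The root gets $L(e)$.

Consider a node at level $j\geq1$, and let $i=2(h-j)+1$. Since $s_j=2Ks_{j-1}$, Lemma~\ref{lem:pair} applies to its list and gives sets $B$ and $B'(\cdot)$. If $v_i\in B$, we say that block $i$ \emph{fails}. If $v_{i+1}\in B'(v_i)$, we say that block $i+1$ fails. In either case the children get empty lists. Otherwise they get the lists $L_1,L_2$ from the lemma, which depend only on $e$ and $v_{\leq i+1}$.

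Each level has at most $2^h$ nodes. So any block $i$ fails only if $v_i$ lies in a set of size at most $2^{h+3m}\leq2^{4m}$ that is determined by $(e,v_{<i})$. This has probability at most $\gs_{4m}(\V_i\mid\E,\V_{<i})$.

Suppose that no block fails and the output lies in $L(e)$. By Lemma~\ref{lem:pair} and induction, the value of every node lies in its list. By Lemma~\ref{lem:table}, $z$ then lies in a set of size less than $2^\kappa$ that is determined by $(e,v)$. This has probability at most $\gs_\kappa(\Z\mid\E,\V)$.
\end{proof}

\subsection{The core condenser}

The function below takes two sources and two seeds. It works if the two sources coincide, and it also works if the two seeds coincide.

\begin{theorem}[The core condenser]\label{thm:core}
There is a universal integer $c$ such that the following holds. Let $1\leq b\leq d$ and $R\geq3d/b$ be integers with $d\geq\log n$. Define
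\[
a=b+2\log n+2,\qquad\Delta=R^cd,\qquad\Lambda=R^{c\log R}.
\]
For every integer $m\in[\Delta,n/\Lambda]$, there is an explicit $\Core:(\zo^n\times\zo^d)^2\to\zo^m$ such that the following hold for all jointly distributed random variables.
\begin{enumerate}
\item[(i)] \textbf{One source, two seeds.} $\gs_{m-\Delta}(\Core(\X,\Y_1,\X,\Y_2)\mid\E,\Y_1,\Y_2)$ is at most
\[
c\log R\cdot\Big(\gs_{\Lambda m}(\X\mid\E)+\gs_a(\Y_1\mid\E,\X)+\gs_a(\Y_2\mid\E,\X,\Y_1)\Big).
\]
\item[(ii)] \textbf{Two sources, one seed.} $\gs_{m-\Delta}(\Core(\X_1,\Y,\X_2,\Y)\mid\E,\Y)$ is at most
\[
c\log R\cdot\Big(\gs_{\Lambda m}(\X_1\mid\E)+\gs_\Delta(\X_2\mid\E,\X_1)+\gs_a(\Y\mid\E,\X_1,\X_2)\Big).
\]
\end{enumerate}
\end{theorem}

Note that the leading factor satisfies $c\log R\leq\Lambda\leq n$.

\begin{proof}
Let $\kappa_0=R^{c_1}d$. We choose $c\geq c_1+c_2+1$, so that $R^{c_2}\kappa_0+d\leq\Delta\leq m$. Take $r$ and $\Merge$ from Proposition~\ref{prop:merge} with $\kappa=\kappa_0$. For $i\geq1$, let $\kappa_i=8m(3R)^{i-1}$. Since $R\geq3$ and $r\leq2c_1\log R$, a large enough $c$ ensures that $\kappa_{r+1}\leq\Lambda m\leq n$ and $r+1\leq c\log R$.

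For $0\leq i\leq r$, let $\Gamma_i$ be the $(\kappa_i,a,\kappa_i+d)$-recoverable map of Lemma~\ref{lem:pv}. Its output length is $R\kappa_i\leq n$. Define
\[
\Core(x_1,y_1,x_2,y_2)=\Merge\big(\Gamma_1(x_1,y_1),\dots,\Gamma_r(x_1,y_1),\ \Gamma_0(x_2,y_2)\big).
\]
In both parts, we write $\V=(\V_1,\dots,\V_r)$ and $\Z$ for the inputs of $\Merge$.

\paragraph{Part (i).}
For $1\leq i\leq r$ we have $\kappa_i/2\geq4m$ and $\kappa_i+d\leq\Lambda m$. So Lemma~\ref{lem:split} gives
\begin{equation}\label{eq:blocks}
\gs_{4m}(\V_i\mid\E,\Y_1,\V_{<i})\leq\gs_{\Lambda m}(\X\mid\E)+\gs_a(\Y_1\mid\E,\X).
\end{equation}
For the last block, use rule (2) and Lemma~\ref{lem:step}, with $(\E,\Y_1,\V)$ in the role of $\E$. Since $\V$ is a function of $(\X,\Y_1)$,
\[
\gs_{\kappa_0}(\Z\mid\E,\Y_1,\V)\leq\gs_{\kappa_0+d}(\X\mid\E,\Y_1,\V)+\gs_a(\Y_2\mid\E,\X,\Y_1).
\]
Ignoring padding, $(\Y_1,\V)$ has length at most $d+\kappa_{r+1}/2$. Also, $\kappa_0+2d\leq3m\leq\kappa_{r+1}/2$. By rule (3), the first term on the right is therefore at most $\gs_{\Lambda m}(\X\mid\E)$.

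Now apply Proposition~\ref{prop:merge} with $(\E,\Y_1)$ in the role of $\E$. This gives the claimed bound for lists of size $2^{m-R^{c_2}\kappa_0}$ given $(\E,\Y_1)$. By rule (3), conditioning on $\Y_2$ as well costs $d$ more bits, and $R^{c_2}\kappa_0+d\leq\Delta$.

\paragraph{Part (ii).}
Inequality \eqref{eq:blocks} holds with $(\X_1,\Y)$ in place of $(\X,\Y_1)$. By rule (2), its last term is at most $\gs_a(\Y\mid\E,\X_1,\X_2)$. Since $\V$ is a function of $(\X_1,\Y)$, rule (2) and Lemma~\ref{lem:step}, with $(\E,\X_1)$ in the role of $\E$, give
\begin{align*}
\gs_{\kappa_0}(\Z\mid\E,\Y,\V)&\leq\gs_{\kappa_0}(\Gamma_0(\X_2,\Y)\mid\E,\X_1,\Y)\\
&\leq\gs_{\kappa_0+d}(\X_2\mid\E,\X_1)+\gs_a(\Y\mid\E,\X_1,\X_2).
\end{align*}
Finally, use $\kappa_0+d\leq\Delta$ and apply Proposition~\ref{prop:merge} with $(\E,\Y)$ in the role of $\E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
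Use Theorem~\ref{thm:core}(i) with $b=\lfloor\delta d/2\rfloor\geq\delta d/4$ and $R=\lceil12/\delta\rceil\leq(1/\delta)^5$. For large $C$, we have $\Delta\leq(1/\delta)^Cd\leq m$ and $k\geq2\Lambda m$. By rule (1), the guessing probability of the output is at most
\[
n\big(2^{-\Lambda m}+2\cdot2^{a-\delta d}\big)\leq9n^3\cdot2^{-\delta d/2}\leq\eps.
\]
Rules (2) and (5) finish the proof.
\end{proof}

\section{Explicit seeded condensers}\label{sec:seeded}

\subsection{Getting most of the entropy out}

The core condenser outputs only a $1/\Lambda$ fraction of the entropy. To do better, we use the true seed once, to split the second block into many weak seeds. We then spend these two at a time on the first block.

\begin{proposition}\label{prop:repeat}
For every constant $\gamma\in(0,1)$ and integer $R_0\geq2$, there is an integer $C_0$ such that the following holds. Let $\kappa\geq C_0\log n$ be an integer, and let $C_0\kappa\leq k_1\leq n$. Suppose that for every integer $\kappa'\in[\kappa,C_0\kappa]$, there is an explicit $(\kappa',a,k_2)$-recoverable map $\zo^n\times\zo^d\to\zo^{R_0\kappa'}$.

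Then there is an explicit function $G$ with output length $m\geq(1-\gamma)k_1$ such that, for any $\X_1,\X_2\sim\zo^n$ and a uniform $\Y\sim\zo^d$ independent of them,
\[
\gs_{m-C_0\kappa}(G(\X_1,\X_2,\Y)\mid\Y)\leq C_0\Big(\gs_{k_1}(\X_1)+\gs_{k_2}(\X_2\mid\X_1)+2^{a-d}\Big).
\]
\end{proposition}

\begin{proof}
Let $R=72R_0^2$ and $\Lambda=R^{c\log R}$. Set
\[
m_0=\Big\lfloor\frac{\gamma k_1}{4\Lambda}\Big\rfloor,\qquad J=\Big\lceil\frac{(1-\gamma)k_1}{m_0}\Big\rceil,\qquad\kappa_i=(3R_0)^{i-1}\kappa.
\]
Once $C_0\geq4\Lambda/\gamma$, we have $J\leq8\Lambda/\gamma+1$. This bound does not depend on $C_0$, so $\kappa_{2J+1}=O_{\gamma,R_0}(\kappa)$. We take $C_0$ large enough for all the inequalities below.

\paragraph{The weak seeds.}
For $i\leq2J$, let $\Z_i$ be the value at $(\X_2,\Y)$ of the given map with $\kappa'=\kappa_i$. Lemma~\ref{lem:split}, with $\X_1$ in the role of $\E$, gives
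\begin{equation}\label{eq:seeds}
\gs_{\kappa_i/2}(\Z_i\mid\X_1,\Y,\Z_{<i})\leq\eta:=\gs_{k_2}(\X_2\mid\X_1)+2^{a-d}.
\end{equation}

\paragraph{The rounds.}
For $j\leq J$, let $\Core_j$ be the function of Theorem~\ref{thm:core} with output length $m_0$, the above $R$, and
\[
d_j=R_0\kappa_{2j}=3R_0^2\kappa_{2j-1},\qquad b_j=\lfloor\kappa_{2j-1}/4\rfloor\geq\kappa_{2j-1}/8.
\]
These parameters are valid, since $3d_j/b_j\leq R$, $d_j\geq\log n$, and $R^cd_j\leq m_0\leq n/\Lambda$. Moreover, $b_j+2\log n+2\leq\kappa_{2j-1}/2$. Let
\[
\W_j=\Core_j(\X_1,\Z_{2j-1},\X_1,\Z_{2j}),
\]
and let $G$ output $(\W_1,\dots,\W_J)$. Its length is $m=Jm_0\geq(1-\gamma)k_1$.

We apply Theorem~\ref{thm:core}(i) to round $j$ with $\E_j=(\Y,\Z_{\leq2j-2},\W_{<j})$. The pair $(\E_j,\X_1)$ is a function of $(\X_1,\Y,\Z_{\leq2j-2})$, so by \eqref{eq:seeds} each of the two seed terms is at most $\eta$. For the source term, $\W_{<j}$ has length less than $(1-\gamma)k_1$, the $\Z_i$ have total length at most $\kappa_{2J+1}/2\leq\gamma k_1/2$, and $\Lambda m_0\leq\gamma k_1/4$. So rules (3) and (2) give
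\[
\gs_{\Lambda m_0}(\X_1\mid\E_j)\leq\gs_{k_1}(\X_1\mid\Y)=\gs_{k_1}(\X_1).
\]
It follows that
\[
\gs_{m_0-R^cd_j}(\W_j\mid\Y,\W_{<j})\leq c\log R\cdot\big(\gs_{k_1}(\X_1)+2\eta\big).
\]
Add up these bounds using rule (4), and note that $\sum_jR^cd_j\leq C_0\kappa$.
\end{proof}

\subsection{Sources of rate above one half}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $\X$ be an $(n,k)$-source. Let $\X_1$ be its first $n_1=\lfloor k-\alpha n/4\rfloor$ bits, and let $\X_2=\X$. Set $k_1=2k-n-\alpha n/2$ and $k_2=\alpha n/8$. Since $H_\infty(\X_1)\geq k-(n-n_1)$, rules (1) and (3) give
\[
\gs_{k_1}(\X_1)\leq2^{1-\alpha n/4},\qquad\gs_{k_2}(\X_2\mid\X_1)\leq2^{k_2+n_1-k}\leq2^{-\alpha n/8}.
\]
Let $R_0=\lceil32/\alpha\rceil$, and take $C_0$ from Proposition~\ref{prop:repeat} with $\gamma=\alpha/2$. Define
\[
\kappa=\Big\lfloor\frac{g}{C_0R_0}\Big\rfloor,\qquad a=\log(n/\kappa),\qquad d=\lceil a+\log(2C_0/\eps)\rceil.
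\]
Then $d\leq\log(n/(g\eps))+O_\alpha(1)$. Since $g\geq C\log(n/\eps)$, we have $\kappa\geq\max\{d,C_0\log n\}$ for large $C$. Since $g\leq n$, we also have $C_0\kappa\leq n/R_0\leq k_1$.

As $4n/R_0\leq k_2$, Lemma~\ref{lem:rs} supplies all the maps that Proposition~\ref{prop:repeat} requires. The resulting function has output length at least $(1-\alpha/2)k_1\geq2k-n-\alpha n$. By rule (5), it is a strong condenser with gap $C_0\kappa\leq g$ and error at most
\[
C_0\big(2^{1-\alpha n/4}+2^{-\alpha n/8}\big)+\eps/2.
\]
This is at most $\eps$, because $n\geq C\log(n/\eps)$.
\end{proof}

\subsection{Sources of any entropy}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
In each case we bound the guessing probability given the seed, and then apply rule (5). For $\alpha>0$, let
\[
b=\lceil(\alpha/2)\log(1/\eps)+\log n\rceil,\qquad d=b+\lceil\log(1/\eps)+3\log n\rceil,\qquad a=b+2\log n+2.
\]
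Then $d\leq(1+\alpha/2)\log(1/\eps)+4\log n+2$ and $2^{a-d}\leq4\eps/n$. Also, $3d/b\leq R_0:=\lceil15+6/\alpha\rceil$. Since $n\geq k\geq CL$, we may assume that $n$ exceeds any given constant.

\paragraph{Two blocks.}
Take $C_0$ from Proposition~\ref{prop:repeat} with $\gamma=\alpha/2$. Let $\kappa=C_0d$, $k_1=k-\log(3C_0/\eps)$, and $k_2=C_0\kappa+d$. For large $C$, we have $C_0\kappa\leq k_1$ and $k_2+\log(3C_0/\eps)\leq CL$. Lemma~\ref{lem:pv} supplies the required maps. The proposition gives output length at least $(1-\alpha/2)k_1\geq(1-\alpha)k$, gap $C_0\kappa\leq CL$, and error at most $2\eps/3+4C_0\eps/n\leq\eps$.

\paragraph{One block.}
Use Theorem~\ref{thm:core}(i) with $R=R_0$, $m=\lfloor k/(2\Lambda)\rfloor$, and independent uniform seeds $\Y_1,\Y_2$. The seed length is $2d$. For large $C$, we have $m\geq\max\{\Delta,k/C\}$ and $\Delta\leq CL$. The error is at most $c\log R_0\cdot(2^{-k/2}+8\eps/n)\leq\eps$.

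\paragraph{The case $\alpha=0$.}
Let $b=1$, $d=\lceil\log(1/\eps)+3\log n\rceil+5$, $R=3d$, and $m=\lfloor k/(2\Lambda)\rfloor$. Then $\Delta=L^{O(1)}$ and $\Lambda=L^{O(\log L)}$, so $m\geq\Delta$ for large $C$. Use Theorem~\ref{thm:core}(ii) for two blocks, and Theorem~\ref{thm:core}(i) for one block. Each seed term is at most $2^{a-d}\leq\eps/(4n)$. By rule (1), each source term is also at most $\eps/(4n)$ for large $C$. The leading factor is at most $n$, so the error is at most $\eps$.
\end{proof}

\section{Explicit condensers for CG sources}\label{sec:cg}

We start with the step that removes the excess gap. Let $w\geq n$. We view $\zo^n$ as a subset of $\F_{2^w}$, and we view a string in $\zo^{\ell w}$ as a polynomial of degree less than $\ell$ over this field.

\begin{lemma}\label{lem:gap}
Let $k=n-g$, and let $\ell\geq4$ be an even integer with
\[
k\ell\geq4(\Delta+\log(8/\eta))\qquad\text{and}\qquad2^{k/2}\geq2\ell^2/\eta^2.
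\]
Suppose that $\W\sim\zo^{\ell w}$ is $\eta$-close to having gap at most $\Delta$, and that $\Y$ is an $(n,k)$-source under every fixing of $\W$. Then for every $T\subseteq\F_{2^w}$,
\[
\Pr[\W(\Y)\in T]\leq2^g\mu(T)+3\eta.
\]
\end{lemma}

\begin{proof}
We may assume that $\mu(T)\leq2^{-g}$. For a polynomial $f$, let $N_f$ count the points $y\in\zo^n$ with $f(y)\in T$. Call $f$ \emph{bad} if $N_f\geq2^n\mu(T)+\eta2^k$.

For uniform $f$, the count $N_f$ is a sum of $\ell$-wise independent indicators with mean $2^n\mu(T)\leq2^k$. By Theorem~\ref{thm:br}, the fraction of bad polynomials is at most
\[
8\Big(\frac{\ell2^k+\ell^2}{\eta^24^k}\Big)^{\ell/2}\leq8\Big(\frac{2\ell^2}{\eta^22^k}\Big)^{\ell/2}\leq8\cdot2^{-k\ell/4}\leq\eta2^{-\Delta}.
\]
So $\W$ is bad with probability at most $2\eta$. If $f$ is not bad, then
\[
\Pr[f(\Y)\in T\mid\W=f]\leq2^{-k}N_f\leq2^g\mu(T)+\eta.\qedhere
\]
\end{proof}

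\begin{proof}[Proof of Theorem~\ref{thm:cg}]
Let $\eta=\eps/4$ and $\Delta=2C'(n/k)^{C'}n$, where $C'$ is from Theorem~\ref{thm:glz}. Since $g+\log(1/\eta)\leq2n$, that theorem gives gap at most $\Delta$ at error $\eta$. Let $\ell$ be the least even integer with $k\ell\geq4(\Delta+\log(8/\eta))$. Then $4\leq\ell\leq(2n/k)^{O(1)}$. Since $k\geq C\log(n/\eps)$, both conditions of Lemma~\ref{lem:gap} hold for large $C$.

Choose an integer $w\geq n$ that bounds the seed length in Theorem~\ref{thm:ext}(b), for inputs of length at most $nt$ and error $\eta2^{-g}$. We can take $w=O((n+\log t)\log(nt))$. Let $t_1=\lceil2\ell w/k\rceil$ and $t_0=t-t_1-1$, so that $kt_0\geq kt-O(\ell w)$. For large $C$, the positivity assumption in the theorem ensures that $t_0\geq1$.

\paragraph{The construction.}
Split the source into three parts: $\X$ consists of the first $t_0$ blocks, $\X'$ consists of the next $t_1$ blocks, and $\Y$ is the last block. Apply Theorem~\ref{thm:glz} to $\X'$ with error $\eta$. The result has at least $kt_1/2\geq\ell w$ bits, and we let $\W$ be the first $\ell w$ of them. The output is
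\[
\Ext(\X,\W(\Y)),
\]
where $\Ext$ is the $(kt_0,\eta2^{-g})$-extractor of Theorem~\ref{thm:ext}(b), with its seed padded to $w$ bits.

\paragraph{The analysis.}
Fix a set $T$ of outputs, and let $T_x=\{u:\Ext(x,u)\in T\}$. Given $\X=x$, the remaining blocks form a CG source. Taking a prefix does not increase the gap, so $(\W,\Y)$ satisfies the hypotheses of Lemma~\ref{lem:gap} under this conditioning. Averaging over $x$ gives
\[
\Pr[\Ext(\X,\W(\Y))\in T]\leq2^g\cdot\mathbb E[\mu(T_\X)]+3\eta\leq2^g\big(\mu(T)+\eta2^{-g}\big)+3\eta=2^g\mu(T)+\eps.
\]
By Fact~\ref{fact:tests}, the condenser has gap $g$ and error $\eps$. Its output entropy is at least
\[
kt_0-2\log(2^g/\eta)-O(1)-g\geq kt-O(\ell w)\geq kt-\lambda\log(nt).
\]
For the second claim, use Theorem~\ref{thm:ext}(a) instead. Then $w=O_\alpha(n+\log t)$, and the output entropy is at least $(1-\alpha)kt_0-g\geq(1-\alpha)kt-O_\alpha(\lambda)$.
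\end{proof}

\section{An impossibility result}\label{sec:lower}

For completeness, we check that the seed length in Theorem~\ref{thm:optimal} cannot be improved. The argument is standard; see Aviv and Ta-Shma \cite{AT19} for a detailed study of lower bounds for condensers.

\begin{proposition}\label{prop:lower}
Let $\sCond:\zo^n\times\zo^d\to\zo^m$ be a strong seeded condenser for $(n,k)$-sources with gap $g$ and error $\eps<1/2$. If $p:=\lceil g\rceil+1\leq\min\{m,n-k\}$, then
\[
d\geq\log\Big(\frac{n-k}{p\eps}\Big)-2.
\]
\end{proposition}

\begin{proof}
Choose any $j=\min\{\lfloor(n-k)/p\rfloor,2^d\}$ seeds. There is a set of at least $2^{n-jp}\geq2^k$ inputs on which, for each chosen seed, the first $p$ output bits are constant. Let $\X$ be uniform on this set. Consider the event that the seed is a chosen one and the output starts with the corresponding prefix. It has probability $j/2^d$. If the output had gap at most $g$ given each seed, the probability would be at most half as large. So $\eps\geq j/2^{d+1}$. Since $\eps<1/2$, we have $j<2^d$, and therefore $j=\lfloor(n-k)/p\rfloor\geq(n-k)/(2p)$.
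\end{proof}

\section{Open problems}\label{sec:open}

The main remaining problem is to get coefficient $1$ for arbitrary sources of rate at most $1/2$. Our proof uses a function of the source that has entropy, and also leaves entropy in the source when it is fixed. At these rates, no prefix is guaranteed to do both. Any coefficient below $2$ with output rate $0.99$ would be interesting.

Even above rate $1/2$, our condenser needs gap $\Omega(\log(n/\eps))$ and outputs about $2k-n$ bits. Non-explicit condensers can have constant gap and keep nearly all the entropy. Can explicit ones do the same with optimal seed length?

Finally, the entropy requirement in Theorem~\ref{thm:three} is quasi-polynomial in $1/\delta$. Making it polynomial would improve the case $\alpha=0$ of Theorem~\ref{thm:any} to entropy $\poly(\log(n/\eps))$.

\end{document}
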